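\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gH}{\gamma^{\mathrm{H}}}
\newcommand{\gsc}{\gamma^{\mathrm{sc}}}
\newcommand{\rsc}{\varrho^{\mathrm{sc}}}
\newcommand{\FH}{F^{\mathrm{H}}}
\newcommand{\Fc}{F^{\mathrm{c}}}
\newcommand{\Fsc}{F^{\mathrm{sc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the Hartree and semiclassical approximations for trapped bosons at positive temperature}
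\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuchert and Seiringer proved that $N$ trapped bosons at positive temperature are described by Hartree theory in the semiclassical mean-field limit, and that Hartree theory in turn reduces to a functional on phase space. We give short, self-contained proofs of both theorems under the original hypotheses. The main step is a bound on the density fluctuations of a canonical ideal Bose gas, which we read off from one Fredholm determinant. It replaces the canonical Hartree functional, the correlation inequalities and the exchange estimates of the original proof. It also lowers the error in the free energy from $N^{1/3}$ to $(\ln N)^2$. The rates for the density matrices improve as well.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

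Hartree theory describes the ground state of a mean-field Bose gas in great generality, see \cite{LNR}. Near the critical temperature for Bose--Einstein condensation (BEC) the problem is harder, because the condensate coexists with a macroscopic thermal cloud. In the Gross--Pitaevskii limit the phase transition was established in \cite{DSY} for a trapped gas and in \cite{DS20} for a homogeneous one. In both cases the critical temperature is, to leading order, that of the ideal gas.

In the semiclassical mean-field limit the interaction changes the critical temperature at leading order. The thermodynamic functions in limits of this type were studied in \cite{NT,BNT}. Deuchert and Seiringer \cite{DS} proved two theorems that also describe the states. The first approximates the canonical free energy and the one-particle density matrix (1-pdm) by Hartree theory. The second passes from Hartree theory to a semiclassical functional. Together they identify the condensate fraction of the many-body system.

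Since then, the grand-canonical Gibbs state of the homogeneous mean-field gas has been determined in much finer detail by means of new correlation inequalities \cite{DNN,DNR}, and a semiclassical functional with Coulomb interaction has been analyzed in \cite{BS}. These works concern other models, and we know of no proof of the two theorems besides the original one.

Here we give simpler proofs of both, with smaller error terms. We do not revisit the weak-coupling expansion of the critical temperature or the independent result on a second scaling limit \cite[Proposition~1.1 and Theorem~1.3]{DS}.

\subsection{The model}

The setting is that of \cite{DS}. For $N\ge2$ and $\omega>0$ let
\begin{equation}
H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}v(x_i-x_j),\qquad h=-\hbar^2\Delta+\frac{\omega^2x^2}{4},\qquad \hbar=N^{-1/3},
\end{equation}
where $H_N$ acts on the space $L^2_{\mathrm{sym}}(\R^{3N})$ of permutation symmetric functions.

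\begin{assumption}\label{as}
The potential $v\in L^1(\R^3)\cap W^{2,\infty}(\R^3)$ is even and satisfies $v\ge0$, $\hat v\ge0$ and $\sup_x\|D^2v(x)\|<\omega^2/2$.
\end{assumption}

A state is an operator $\Gamma\ge0$ on $L^2_{\mathrm{sym}}(\R^{3N})$ with trace one and finite energy. Its 1-pdm is $\gamma_\Gamma=N\Tr_{2,\dots,N}\Gamma$ and its entropy is $S(\Gamma)=-\Tr[\Gamma\ln\Gamma]$. The Gibbs functional and the canonical free energy at inverse temperature $\beta$ are
\begin{equation}
\cF(\Gamma)=\Tr[H_N\Gamma]-\beta^{-1}S(\Gamma),\qquad \Fc=\inf_\Gamma\cF(\Gamma).
\end{equation}

\subsection{The effective models}

For $x\ge0$ and for finite signed measures $\varrho$ on $\R^3$ we put
\begin{equation}
f(x)=x\ln x-(1+x)\ln(1+x),\qquad D(\varrho)=\frac12\int v*\varrho\dd\varrho .
\end{equation}
The function $f$ is convex and decreasing, with $f(0)=0$.

\subsubsection*{Hartree theory}

Let $\mathcal D^{\mathrm H}$ consist of the operators $\gamma\ge0$ on $L^2(\R^3)$ with $\tr\gamma=N$ and $\tr[h\gamma]<\infty$. With the density $\varrho_\gamma(x)=\gamma(x,x)$, set
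\begin{equation}
\cF^{\mathrm H}(\gamma)=\tr[h\gamma]+\beta^{-1}\tr f(\gamma)+N D(\varrho_\gamma/N),\qquad \FH=\inf_{\mathcal D^{\mathrm H}}\cF^{\mathrm H}.
\end{equation}

\subsubsection*{Semiclassical theory}

We write $z=(p,q)\in\R^6$, $\mathrm dz=(2\pi)^{-3}\dd p\dd q$ and $h_{\mathrm{cl}}(z)=p^2+\omega^2q^2/4$. Let $\mathcal D^{\mathrm{sc}}$ consist of the pairs $(\gamma,g)$ of a function $\gamma\ge0$ on $\R^6$ and a number $g\ge0$ with $\int\gamma\dd z+g=1$ and $\int h_{\mathrm{cl}}\gamma\dd z<\infty$. The density of such a pair is the probability measure $\varrho=(2\pi)^{-3}\int\gamma(p,\cdot)\dd p+g\delta_0$. Set
\begin{equation}
\cF^{\mathrm{sc}}(\gamma,g)=\int\left(h_{\mathrm{cl}}\gamma+\beta^{-1}f(\gamma)\right)\mathrm dz+D(\varrho),\qquad \Fsc=\inf_{\mathcal D^{\mathrm{sc}}}\cF^{\mathrm{sc}}.
\end{equation}
The two functionals have unique minimizers $\gH$ and $(\gsc,g^{\mathrm{sc}})$, as we show in Section~\ref{sec:min}. To compare them, fix a nonnegative radial $\ell\in C_c^\infty(\R^3)$ with $\int\ell^2=1$. The coherent states and the Husimi function of an operator $\gamma$ are
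\begin{equation}
\ell_z(x)=\hbar^{-3/4}\ell\big(\hbar^{-1/2}(x-q)\big)e^{ip\cdot x/\hbar},\qquad m_\gamma(z)=\langle\ell_z,\gamma\ell_z\rangle .
\end{equation}

\subsection{Notation}

Throughout, $\beta\omega$ is bounded below by an arbitrary fixed positive number. The constants implicit in $\lesssim$ and $\gtrsim$, and those called $c$ or $C$, may depend on this number and on $v$ and $\ell$, measured in units with $\omega=1$. They do not otherwise depend on $N$, $\beta$ or the state. For operators, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. We abbreviate $b(t)=(e^t-1)^{-1}$.

\subsection{Main results}

We first compare the many-body problem with Hartree theory.

\begin{theorem}\label{thm1}
Under Assumption~\ref{as} and for $\beta\omega\gtrsim1$,
\begin{equation}\label{eq:thm1a}
-\tfrac12v(0)\le \Fc-\FH\lesssim\omega(\ln N)^2 .
\end{equation}
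Every state $\Gamma$ with $\cF(\Gamma)\le\FH+\omega\delta$, where $\delta\ge0$, satisfies
\begin{equation}\label{eq:thm1b}
\|\gamma_\Gamma-\gH\|_1\lesssim N^{2/3}(1+\delta)^{1/2}.
\end{equation}
\end{theorem}

The second theorem compares the two effective models.

\begin{theorem}\label{thm2}
Under Assumption~\ref{as} and for $\beta\omega\gtrsim1$,
\begin{equation}\label{eq:thm2a}
|\FH-N\Fsc|\lesssim\omega N^{2/3}.
\end{equation}
If $P$ is the spectral projection of $\gH$ for its largest eigenvalue and $Q=1-P$, then
\begin{equation}\label{eq:thm2b}
\left|N^{-1}\tr[P\gH]-g^{\mathrm{sc}}\right|+\int|m_{Q\gH}-\gsc|\dd z\lesssim N^{-1/6}.
\end{equation}
\end{theorem}

As in \cite{DS}, it follows that $g^{\mathrm{sc}}$ is the asymptotic condensate fraction of all states with $\delta=o(N^{2/3})$, and in particular of the Gibbs state.

\begin{corollary}\label{cor}
Let $\Gamma$ be as in Theorem~\ref{thm1}. Let $P_\Gamma=1-Q_\Gamma$ project onto an eigenvector of $\gamma_\Gamma$ with maximal eigenvalue. Then
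\begin{equation}
\left|N^{-1}\|\gamma_\Gamma\|-g^{\mathrm{sc}}\right|+\int|m_{Q_\Gamma\gamma_\Gamma}-\gsc|\dd z\lesssim N^{-1/6}+N^{-1/3}\delta^{1/2}.
\end{equation}
\end{corollary}

\subsubsection*{Remarks}
\begin{enumerate}
\item In \cite[Theorem~1.1]{DS} the errors in \eqref{eq:thm1a} and \eqref{eq:thm1b} are $\omega N^{1/3}$ and $N^{5/6}(1+\delta)^{1/4}$. The latter follows for every $\delta$ by taking the geometric mean of \eqref{eq:thm1b} and the trivial bound $2N$. In \cite[Theorem~1.2]{DS} the error in \eqref{eq:thm2b} is $N^{-1/9+\sigma}$ with $\sigma>0$. Our statements thus contain both theorems, including their uniformity as $\beta\to\infty$.
\item In \cite[Section~1.5, Remark~4]{DS} the error $\omega N^{1/3}$ is regarded as the size of the exchange term. We gain a factor $\hbar$ because $v$ is nearly constant on the length scale of the condensate, see \eqref{eq:HS}. One logarithm in \eqref{eq:thm1a} is necessary, see Remark~\ref{rem:log}.
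\end{enumerate}

\subsection{Proof strategy and organization of the article}

Completing a square writes $H_N$ as an ideal gas in the Hartree potential, plus a constant, plus a term $W\ge0$ that is quadratic in the density fluctuations. Dropping $W$ is the standard lower bound, also used in \cite{DS}. The difficulty is the upper bound, which needs a trial state with exactly $N$ particles.

Deuchert and Seiringer obtain this state by minimizing a second, canonical Hartree functional, which they relate to $\cF^{\mathrm H}$ by a dual variational principle. They then estimate its two-particle density term by term, using S\"ut\H{o}'s correlation inequality \cite{Suto} and a comparison of canonical and grand-canonical occupation numbers.

We use none of these steps. Our trial state is the canonical Gibbs state of the ideal gas just mentioned. An exponential moment of its density is a ratio of two canonical partition functions. The numerator is one term of a series of positive terms whose sum is a determinant. Bounding it by the whole series costs a factor of order $N$, and in an exponential moment such a factor amounts to a logarithm.

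Section~\ref{sec:eff} collects what we need about the effective models. A compactness argument gives the spectral gap, in place of the Brascamp--Lieb theorems \cite{BL}, and one fixed point argument gives both minimizers. Section~\ref{sec:sc} proves Theorem~\ref{thm2}. Sections~\ref{sec:free} and~\ref{sec:pdm} prove Theorem~\ref{thm1}, independently of Section~\ref{sec:sc}, and end with Corollary~\ref{cor}. We quote only textbook results. Ingredients taken from earlier papers are credited where they occur and proved again.

The dilation $x\mapsto\omega^{-1/2}x$ turns $H_N/\omega$ into the Hamiltonian with frequency $1$ and interaction $\omega^{-1}v(\omega^{-1/2}\cdot)$, and $\beta$ into $\beta\omega$. \emph{From now on $\omega=1$ and $\beta\gtrsim1$.}

\section{The Hartree and the semiclassical free energy functionals}\label{sec:eff}

After two preparatory steps, we write each functional as its minimum plus nonnegative terms.

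\subsection{The effective potential and its spectrum}

By Bochner's theorem, $v(x)=\int\cos(k\cdot x)\dd\nu(k)$ with a finite measure $\nu\ge0$. Since $v(0)-v(x)\le x^2/4$, Fatou's lemma shows that $\nu$ has a finite second moment. With $\hat\varrho(k)=\int e^{-ik\cdot x}\dd\varrho(x)$ we thus have
\begin{equation}\label{eq:fourier}
D(\varrho)=\frac12\int|\hat\varrho|^2\dd\nu\ge0,\qquad\int(1+k^2)\dd\nu(k)<\infty .
\end{equation}
We will repeatedly complete the square in the form
\begin{equation}\label{eq:square}
D(\varrho)=\int v*\eta\dd\varrho-D(\eta)+D(\varrho-\eta).
\end{equation}
For an even probability measure $\eta$ let $U_\eta(x)=x^2/4+v*\eta(x)-v*\eta(0)$. The gradient of $v*\eta$ vanishes at the origin, so Taylor's formula shows that $U=U_\eta$ satisfies
\begin{equation}\label{eq:U}
ax^2\le U(x)\le\tfrac12x^2,\qquad\text{where }a=\tfrac14-\tfrac12\sup_x\|D^2v(x)\|>0 .
\end{equation}
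Recall that if $0\le U\in L^2_{\mathrm{loc}}$ tends to infinity at infinity, then $-\Delta+U$ has a nondegenerate, strictly positive ground state \cite[Theorem~XIII.47]{RS}.

\begin{lemma}\label{lem:gap}
Let $U$ satisfy \eqref{eq:U}. The eigenvalues $e_0<e_1\le\cdots$ and the normalized ground state $\varphi_0$ of $-\hbar^2\Delta+U$ obey
\begin{equation}
e_j-e_0\gtrsim\hbar j^{1/3},\qquad\int x^2\varphi_0^2\dd x\lesssim\hbar,
\end{equation}
with constants that depend only on $a$.
\end{lemma}

\begin{proof}
The potential $\hbar^{-1}U(\hbar^{1/2}x)$ also satisfies \eqref{eq:U}, so we may take $\hbar=1$. Comparison with harmonic oscillators by the min-max principle gives $e_1\lesssim1$ and $e_j\gtrsim j^{1/3}$. The second claim follows from $a\int x^2\varphi_0^2\le e_0$. For the first it suffices to show $e_1-e_0\gtrsim1$, since then $e_j\lesssim e_j-e_0$ for $j\ge1$.

Suppose that $e_1-e_0\to0$ along a sequence $U_n$. The two lowest eigenfunctions are bounded in the form domain of $-\Delta+x^2$, which embeds compactly in $L^2$. Along a subsequence they converge in $L^2$ to orthonormal elements $\varphi\ge0$ and $\psi$ of this domain, both eigenvalues converge to a number $e$, and $U_n$ converges weakly in $L^2_{\mathrm{loc}}$ to some $U$ satisfying \eqref{eq:U}. Testing the eigenvalue equations with functions in $C_c^\infty$ shows that $\varphi$ and $\psi$ are eigenfunctions of $-\Delta+U$ with eigenvalue $e$. As $\varphi\ge0$ is not orthogonal to the ground state, $e$ is the lowest eigenvalue. This contradicts its nondegeneracy.
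\end{proof}

\subsection{Entropy inequalities}

Among probability distributions $(w_n)_{n\ge0}$ with mean $y$, the geometric one has the largest entropy. That is,
\begin{equation}\label{eq:maxent}
-\sum_n w_n\ln w_n\le-f(y)\le1+\ln(1+y).
\end{equation}
For $x\ge0$ and $y>0$ let $B(x,y)=f(x)-f(y)-f'(y)(x-y)$. Then
\begin{equation}\label{eq:B}
B(x,b(t))=f(x)+tx+\ln(1+b(t)),\qquad t>0 .
\end{equation}
Up to a constant, the first bound in the next lemma is \cite[(4.11)--(4.12)]{DS20}.

\begin{lemma}\label{lem:B}
For $x\ge0$ and $y,t>0$,
\begin{equation}
(\sqrt x-\sqrt y)^2\le(1+y)B(x,y),\qquad tx\le2B(x,b(t))+2b(t/2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(1+\sqrt{xy})/\sqrt{(1+x)(1+y)}$. The inequality $\ln s\ge2(1-s^{-1/2})$ gives
\[
B(x,y)=x\ln\frac{x(1+y)}{y(1+x)}+\ln\frac{1+y}{1+x}\ge2(1+x)(1-\theta)\ge(1+x)(1-\theta^2)=\frac{(\sqrt x-\sqrt y)^2}{1+y}.
\]
By \eqref{eq:B}, we also have $B(x,b(t))\ge B(x,b(t))-B(x,b(t/2))\ge tx/2-b(t/2)$.
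\end{proof}

\subsection{Euler--Lagrange equations and minimizers}\label{sec:min}

We first solve the Euler--Lagrange equations by a standard fixed point argument. Afterwards we check that the solutions are the unique minimizers.

\begin{lemma}\label{lem:EL}
\emph{(a)} There are an even probability measure $\eta$ and $\mu\in\R$ such that $K=h+v*\eta-\mu>0$ and $\gH=b(\beta K)$ has density $N\eta$.

\emph{(b)} There are a pair $(\gsc,g^{\mathrm{sc}})\in\mathcal D^{\mathrm{sc}}$ with even density $\rsc$ and $\lambda\ge0$ such that $\gsc(z)=b(\beta(p^2+U_{\rsc}(q)+\lambda))$ and $\lambda g^{\mathrm{sc}}=0$.
\end{lemma}

\begin{proof}
Fix $N$ and $\beta$, and let $\eta$ be any even probability measure. In case (a), choose the unique $\mu$ with $K>0$ and $\tr b(\beta K)=N$, and let $N\Phi(\eta)$ be the density of $b(\beta K)$. In case (b), choose the smallest $\lambda\ge0$ for which $\gamma=b(\beta(p^2+U_\eta+\lambda))$ has $\int\gamma\dd z\le1$. Put $g=1-\int\gamma\dd z$, so that $\lambda g=0$, and let $\Phi(\eta)$ be the density of $(\gamma,g)$. We need a fixed point of $\Phi$.

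In both cases $\Phi(\eta)$ is an even probability measure whose second moment is at most some $R$ independent of $\eta$. In (b) this follows from $\gamma\le b(\beta(p^2+aq^2))$. In (a), the eigenvalues $E_j$ of $h+v*\eta$ are within $\|v\|_\infty$ of those of $h$, and $\tr[h\,b(\beta K)]\le\sum_jE_j\min\{N,b(\beta(E_j-E_0))\}$.

The even probability measures with second moment at most $R$ form a convex set that is compact under weak convergence. If $\eta_n\to\eta$ weakly, then $\|v*(\eta_n-\eta)\|_\infty\le\int|\hat\eta_n-\hat\eta|\dd\nu\to0$. By monotonicity, $\mu$ and $\lambda$ change by at most twice this norm. In (b) the functions $\gamma$ therefore converge in $L^1$, by dominated convergence. In (a) the positive operators $b(\beta K)$ converge in norm and have equal traces, so they converge in trace norm. Hence $\Phi$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point.
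\end{proof}

\subsubsection*{The Hartree minimizer}

From now on $\eta,\mu,K$ are as in Lemma~\ref{lem:EL}(a). Let $0<\varepsilon_0<\varepsilon_1\le\cdots$ be the eigenvalues of $K$, with orthonormal eigenfunctions $\varphi_j$. Then $\gH$ has the eigenvalues $n_j=b(\beta\varepsilon_j)$, and $P=|\varphi_0\rangle\langle\varphi_0|$. Lemma~\ref{lem:gap} and a comparison of the sum with an integral give
\begin{equation}\label{eq:occ}
\varepsilon_j\ge c\hbar j^{1/3},\qquad n_1\lesssim\frac1{\beta\hbar},\qquad\sum_{j\ge1}(n_j+n_j^2)\lesssim\frac1{(\beta\hbar)^3}=\frac N{\beta^3}.
\end{equation}
Set $\Xi=\prod_j(1+n_j)=\det(1-e^{-\beta K})^{-1}$ and $E=N(\mu-D(\eta))$. Let $\gamma\in\mathcal D^{\mathrm H}$ have the orthonormal eigenbasis $(\psi_i)$ and the eigenvalues $\gamma_i$. By \eqref{eq:B}, its bosonic relative entropy is
\begin{equation}\label{eq:rel}
\cS(\gamma,\gH):=\sum_{i,j}|\langle\psi_i,\varphi_j\rangle|^2B(\gamma_i,n_j)=\tr f(\gamma)+\beta\tr[K\gamma]+\ln\Xi .
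\end{equation}
All terms are finite because $B\ge0\ge f$, and the sum vanishes exactly when $\gamma=\gH$. With \eqref{eq:square} we obtain
\[
\cF^{\mathrm H}(\gamma)=E-\beta^{-1}\ln\Xi+\beta^{-1}\cS(\gamma,\gH)+ND(\varrho_\gamma/N-\eta).
\]
Thus $\gH$ is the unique minimizer, and
\begin{equation}\label{eq:FH}
\FH=E-\beta^{-1}\ln\Xi .
\end{equation}

\subsubsection*{The semiclassical minimizer}

In the same way, \eqref{eq:square}, \eqref{eq:B} and $\int\gamma\dd z=1-g$ give
\begin{equation}\label{eq:scid}
\cF^{\mathrm{sc}}(\gamma,g)=\cF^{\mathrm{sc}}(\gsc,g^{\mathrm{sc}})+\beta^{-1}\int B(\gamma,\gsc)\dd z+\lambda g+D(\varrho-\rsc)
\end{equation}
on $\mathcal D^{\mathrm{sc}}$. Thus $(\gsc,g^{\mathrm{sc}})$ is the unique minimizer.

\section{Semiclassical limit of Hartree theory}\label{sec:sc}

This section proves Theorem~\ref{thm2}. We use coherent states as in \cite{Lieb81,NT,DS}, and the trial state in the upper bound is the one in \cite{DS}. The two applications of Jensen's inequality are the Berezin--Lieb inequalities \cite{Berezin,Lieb73}.

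Let $\chi=|\ell_0|^2$ and $c_\ell=\langle\ell,(-\Delta+x^2/4)\ell\rangle$. A direct computation and Plancherel's theorem give, for $\gamma\ge0$,
\begin{equation}\label{eq:coh}
\begin{aligned}
N\int|\ell_z\rangle\langle\ell_z|\dd z&=1, &\qquad \langle\ell_z,h\ell_z\rangle&=h_{\mathrm{cl}}(z)+c_\ell\hbar,\\
\frac N{(2\pi)^3}\int m_\gamma(p,\cdot)\dd p&=\varrho_\gamma*\chi, &\qquad N\int h_{\mathrm{cl}}m_\gamma\dd z&=\tr[(h+c_\ell\hbar)\gamma].
\end{aligned}
\end{equation}

\subsection{Free energy bounds}

\subsubsection*{Upper bound}

The operator $\gamma=N\int\gsc(z)|\ell_z\rangle\langle\ell_z|\dd z+Ng^{\mathrm{sc}}|\ell_0\rangle\langle\ell_0|$ lies in $\mathcal D^{\mathrm H}$. Its density is $N\rsc*\chi$, and $D(\rsc*\chi)\le D(\rsc)$ because $|\hat\chi|\le1$. Let $(\psi_i)$ be an eigenbasis of $\gamma$. Each $N|\langle\ell_z,\psi_i\rangle|^2\dd z$ is a probability measure, and $f$ is decreasing and convex. Hence
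\[
\tr f(\gamma)\le\sum_if\Big(N\int\gsc|\langle\ell_z,\psi_i\rangle|^2\dd z\Big)\le N\int f(\gsc)\dd z .
\]
Together with \eqref{eq:coh}, this yields $\FH\le N(\Fsc+c_\ell\hbar)$.

\subsubsection*{Lower bound}

Let $m=m_{Q\gH}$ and $g=n_0/N$. Then $(m,g)\in\mathcal D^{\mathrm{sc}}$. Jensen's inequality applied to $m(z)=\sum_{j\ge1}n_j|\langle\ell_z,\varphi_j\rangle|^2$ gives
\begin{equation}\label{eq:jensen}
N\int f(m)\dd z\le\tr f(\gH)-f(n_0),\qquad N\int(m+m^2)\dd z\le\sum_{j\ge1}(n_j+n_j^2),
\end{equation}
where $-f(n_0)\lesssim\ln N$ by \eqref{eq:maxent}. The density of $(m,g)$ is $\varrho=(\eta-g\varphi_0^2)*\chi+g\delta_0$. Both $\chi$ and $\varphi_0^2$ are even probability densities with second moment $O(\hbar)$, so their Fourier transforms are $1+O(\hbar k^2)$. Hence $|\hat\varrho-\hat\eta|\lesssim\hbar k^2$, and $|D(\varrho)-D(\eta)|\lesssim\hbar$ by \eqref{eq:fourier}. Using \eqref{eq:coh}, $\tr[hQ\gH]\le\tr[h\gH]$ and the upper bound, we arrive at
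\begin{equation}\label{eq:chain}
\Fsc\le\cF^{\mathrm{sc}}(m,g)\le\FH/N+C\hbar\le\Fsc+(C+c_\ell)\hbar .
\end{equation}
This proves \eqref{eq:thm2a}.

\subsection{The Husimi function and the condensate fraction}

By \eqref{eq:scid} and \eqref{eq:chain}, $\int B(m,\gsc)\dd z\lesssim\beta\hbar$. Lemma~\ref{lem:B} and the Cauchy--Schwarz inequality give
\begin{align*}
\Big(\int|m-\gsc|\dd z\Big)^2&\le\int B(m,\gsc)\dd z\int\big(\sqrt m+\sqrt{\gsc}\big)^2(1+\gsc)\dd z\\
&\lesssim\beta\hbar\int\left(m+m^2+\gsc+(\gsc)^2\right)\mathrm dz .
\end{align*}
The last integral is $O(\beta^{-3})$, by \eqref{eq:jensen}, \eqref{eq:occ} and $\gsc\le b(\beta(p^2+aq^2))$. Hence $\int|m-\gsc|\dd z\lesssim\hbar^{1/2}$. Since $g-g^{\mathrm{sc}}=\int(\gsc-m)\dd z$, this proves \eqref{eq:thm2b} and Theorem~\ref{thm2}.\qed

\section{Bounds on the canonical free energy}\label{sec:free}

This section proves \eqref{eq:thm1a}. Applied to the empirical measure of the particles, \eqref{eq:square} gives
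\begin{equation}\label{eq:HN}
H_N=\sum_{i=1}^NK_i+E-\frac{v(0)}2+W,\qquad W=ND\Big(\frac1N\sum_{i=1}^N\delta_{x_i}-\eta\Big)\ge0 .
\end{equation}

\subsection{Lower bound}

We use the well-known inequality $S(\Gamma)\le-\tr f(\gamma_\Gamma)$. To see it, consider the diagonal entries of $\Gamma$ in the occupation number basis built from an eigenbasis of $\gamma_\Gamma$. They form a probability distribution whose entropy is at least $S(\Gamma)$ and at most the sum of the entropies of the single occupation numbers. The means of these numbers are the eigenvalues of $\gamma_\Gamma$, so \eqref{eq:maxent} applies.

Dropping $W$ in \eqref{eq:HN} and using \eqref{eq:rel} and \eqref{eq:FH}, we find
\begin{equation}\label{eq:lower}
\cF(\Gamma)\ge\FH-\tfrac12v(0)+\beta^{-1}\cS(\gamma_\Gamma,\gH).
\end{equation}
This contains the lower bound in \eqref{eq:thm1a}.

\subsection{Upper bound}

For a trace class operator $A\ge0$ with $\|A\|<1$, let $Z_n(A)$ be the trace of $A^{\otimes n}$ on $L^2_{\mathrm{sym}}(\R^{3n})$. Summing over occupation numbers gives
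\begin{equation}\label{eq:gen}
\sum_{n\ge0}s^nZ_n(A)=\det(1-sA)^{-1},\qquad0\le s\le1 .
\end{equation}
Let $T=e^{-\beta K}$. Our trial state is $G=T^{\otimes N}/Z_N(T)$, and we write $\langle\,\cdot\,\rangle=\Tr[\,\cdot\,G]$. By \eqref{eq:HN} and \eqref{eq:FH},
\begin{equation}\label{eq:trial}
\cF(G)=\FH-\frac{v(0)}2+\frac1\beta\ln\frac{\Xi}{Z_N(T)}+\langle W\rangle .
\end{equation}
The next two lemmas bound the last two terms. The first is \cite[Corollary~A.1]{DSY}. The log-concavity behind it is classical, see also \cite{Suto}.

\begin{lemma}\label{lem:Z}
We have $\Xi\le e(N+1)Z_N(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gen}, $w_n=Z_n(T)/\Xi$ is the convolution of the geometric distributions with means $n_j$, and so it has mean $N$. The convolution $\tilde\alpha_n=\sum_{k=0}^nr^k\alpha_{n-k}$ of a positive sequence with a geometric one satisfies
\[
\frac{\tilde\alpha_{n+1}}{\tilde\alpha_n}=r+\Big(\sum_{k=0}^nr^k\frac{\alpha_{n-k}}{\alpha_{n+1}}\Big)^{-1}.
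\]
If $\ln\alpha_n$ is concave, then each $\alpha_{n-k}/\alpha_{n+1}$ is nondecreasing in $n$, and hence $\ln\tilde\alpha_n$ is concave. By induction and a limit, $\ln w_n$ is concave. Jensen's inequality and \eqref{eq:maxent} now give $\ln w_N\ge\sum_nw_n\ln w_n\ge-1-\ln(N+1)$.
\end{proof}

The second lemma is the main step. The determinant in its proof is the generating functional of a boson point process, see \cite{ST}, and \cite{TI} for the canonical ensemble.

\begin{lemma}\label{lem:fluct}
Let $u$ be a real, bounded Lipschitz function and $X_u=\sum_{i=1}^Nu(x_i)-N\int u\dd\eta$. Then
\begin{equation}
\langle X_u^2\rangle\lesssim\left(\|u\|_\infty^2+\|\nabla u\|_\infty^2\right)N(\ln N)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Adding a constant to $u$ does not change $X_u$. At the price of doubling $\|u\|_\infty$, we may thus assume $\langle\varphi_0,u\varphi_0\rangle=0$, and also $u\ne0$. Lemma~\ref{lem:gap} then gives $\|u\varphi_0\|^2\le\|(u-u(0))\varphi_0\|^2\lesssim\hbar\|\nabla u\|_\infty^2$. The operator $M=\sqrt{\gH}\,u\sqrt{\gH}$ has trace $N\int u\dd\eta$, and
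\begin{equation}\label{eq:HS}
\|M\|_2^2=\sum_{i,j}n_in_j|\langle\varphi_i,u\varphi_j\rangle|^2\le2Nn_1\|u\varphi_0\|^2+\|u\|_\infty^2\sum_{j\ge1}n_j^2,
\end{equation}
because the term $i=j=0$ vanishes. By \eqref{eq:occ},
\[
\sigma^2:=\|M\|_2^2+N\|u\|_\infty^2\lesssim N\left(\|u\|_\infty^2+\|\nabla u\|_\infty^2\right).
\]

Let $t=\pm1/(2\sigma)$, so that $|tu|\le1/2$ and $\|tM\|\le1/2$. The operator $A=T^{1/2}(1+tu)T^{1/2}\ge0$ satisfies
\[
1-A=(1-T)^{1/2}(1-tM)(1-T)^{1/2},
\]
and in particular $\|A\|<1$. We bound $Z_N(A)$ by the whole series \eqref{eq:gen} at $s=1$ and use Lemma~\ref{lem:Z}:
\begin{equation}\label{eq:det}
\Big\langle\prod_{i=1}^N\big(1+tu(x_i)\big)\Big\rangle=\frac{Z_N(A)}{Z_N(T)}\le\frac{\Xi}{Z_N(T)\det(1-tM)}\le\frac{e(N+1)}{\det(1-tM)} .
\end{equation}
Now apply the inequality $1+s\ge e^{s-s^2}$, valid for $|s|\le1/2$, to each factor of the product and of the determinant. This gives
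\[
\langle e^{tX_u}\rangle\le e(N+1)e^{t^2\sigma^2}=e^{5/4}(N+1).
\]
Averaging over the two signs gives the same bound for $\langle\cosh(X_u/(2\sigma))\rangle$. Since $s\mapsto\cosh\sqrt s$ is convex on $[0,\infty)$, Jensen's inequality yields $\langle X_u^2\rangle^{1/2}\le2\sigma\ln(2e^{5/4}(N+1))$.
\end{proof}

By \eqref{eq:fourier} and Lemma~\ref{lem:fluct},
\begin{equation}
\langle W\rangle=\frac1{2N}\int\left\langle X_{\cos(k\cdot x)}^2+X_{\sin(k\cdot x)}^2\right\rangle\mathrm d\nu(k)\lesssim(\ln N)^2\int(1+k^2)\dd\nu(k)\lesssim(\ln N)^2 .
\end{equation}
Inserting this and Lemma~\ref{lem:Z} in \eqref{eq:trial} proves the upper bound in \eqref{eq:thm1a}.

\begin{remark}\label{rem:log}
The state $G$ minimizes $\cF(\Gamma)-\Tr[W\Gamma]$, so $\Fc\ge\cF(G)-\langle W\rangle$. Also $Z_N(T)/\Xi\le(1+n_0)^{-1}$, the largest weight of the geometric distribution with mean $n_0$. For fixed $\beta$ with $g^{\mathrm{sc}}>0$, \eqref{eq:trial} and Theorem~\ref{thm2} thus give $\Fc-\FH\ge\beta^{-1}\ln N-O(1)$.
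\end{remark}

\section{Bounds on the 1-pdm of approximate Gibbs states}\label{sec:pdm}

It remains to convert the relative entropy in \eqref{eq:lower} into a trace norm.

\subsection{The trace norm bound}

Coercivity of the bosonic relative entropy is also the tool in \cite{DSY,DS20,DS}, and the passage through square roots is familiar from \cite{PS}. In \cite{DS} both operators are first compressed to the range of $Q$, and the off-diagonal block is estimated separately. We multiply by $Q$ from one side only, which controls both blocks at once.

\begin{lemma}\label{lem:stab}
Every $\gamma\in\mathcal D^{\mathrm H}$ satisfies
\begin{equation}
\|\gamma-\gH\|_1^2\lesssim N\Big(1+\frac{\cS(\gamma,\gH)}{\beta\hbar}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=\gamma-\gH$ and $Y=\sqrt\gamma-\sqrt{\gH}$, and write $R=QR+PRQ+PRP$. Since $R$ is self-adjoint, $\|PRQ\|_1\le\|QR\|_1$. Since $\tr R=0$ and $P$ has rank one, $\|PRP\|_1=|\tr[QR]|\le\|QR\|_1$. Moreover, $QR=QY\sqrt\gamma+\sqrt{\gH}\,QY$. Hence
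\[
\|R\|_1^2\le9\|QR\|_1^2\le36N\|QY\|_2^2=36N\sum_i\sum_{j\ge1}|\langle\psi_i,\varphi_j\rangle|^2\big(\sqrt{\gamma_i}-\sqrt{n_j}\big)^2,
\]
in the notation of \eqref{eq:rel}. We claim that for $x\ge0$ and $j\ge1$,
\[
(\sqrt x-\sqrt{n_j})^2\lesssim\frac{B(x,n_j)}{\beta\hbar}+b(cj^{1/3}/2).
\]
If $\beta\hbar\le1$, this follows from the first bound in Lemma~\ref{lem:B} and $1+n_j\lesssim(\beta\hbar)^{-1}$. If $\beta\hbar>1$, we bound the left side by $x+n_j$ and use the second bound in Lemma~\ref{lem:B} with $t=\beta\varepsilon_j\ge c\beta\hbar j^{1/3}$. Since $\sum_{j\ge1}b(cj^{1/3}/2)<\infty$, summation gives the lemma.
\end{proof}

If $\cF(\Gamma)\le\FH+\delta$, then $\cS(\gamma_\Gamma,\gH)\le\beta(\delta+v(0)/2)$ by \eqref{eq:lower}. Lemma~\ref{lem:stab} gives $\|\gamma_\Gamma-\gH\|_1^2\lesssim N\hbar^{-1}(1+\delta)$. This is \eqref{eq:thm1b}, and Theorem~\ref{thm1} is proved.\qed

\subsection{Proof of Corollary~\ref{cor}}

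We argue as in \cite[Section~6.3]{DS}. Let $r=\|\gamma_\Gamma-\gH\|_1$. The min-max principle gives $|\,\|\gamma_\Gamma\|-n_0|\le r$ and $\|Q_\Gamma\gamma_\Gamma\|\le n_1+r$. Thus $P_\Gamma\gamma_\Gamma-P\gH$ has norm at most $2(r+n_1)$, and its rank is at most two. With the first identity in \eqref{eq:coh} we obtain
\[
N\int|m_{Q_\Gamma\gamma_\Gamma}-m_{Q\gH}|\dd z\le\|Q_\Gamma\gamma_\Gamma-Q\gH\|_1\le5r+4n_1 .
\]
Since $n_1\lesssim N^{1/3}$, the corollary follows from \eqref{eq:thm1b} and \eqref{eq:thm2b}.\qed

\begin{thebibliography}{99}

\bibitem{BS} G.-C.~Bae, J.~Seok, \emph{Measure-valued free-energy minimizers for trapped bosons with repulsive Coulomb interaction}, arXiv:2608.26900.

\bibitem{BNT} B.~Baumgartner, H.~Narnhofer, W.~Thirring, \emph{Thomas--Fermi limit of Bose-jellium}, Ann. Phys. \textbf{150} (1983), 373--391.

\bibitem{Berezin} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 1134--1167.

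\bibitem{BL} H.~J.~Brascamp, E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{DNN} A.~Deuchert, P.~T.~Nam, M.~Napi\'orkowski, \emph{The Gibbs state of the mean-field Bose gas}, arXiv:2501.19396.

\bibitem{DNR} A.~Deuchert, M.~Napi\'orkowski, B.~Ruba, \emph{Random field approximation and local counting statistics for the weakly interacting thermal Bose gas}, arXiv:2609.12804.

\bibitem{DS20} A.~Deuchert, R.~Seiringer, \emph{Gross--Pitaevskii limit of a homogeneous Bose gas at positive temperature}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 1217--1271.

\bibitem{DS} A.~Deuchert, R.~Seiringer, \emph{Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons}, J. Funct. Anal. \textbf{281} (2021), 109096; arXiv:2009.00992.

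\bibitem{DSY} A.~Deuchert, R.~Seiringer, J.~Yngvason, \emph{Bose--Einstein condensation in a dilute, trapped gas at positive temperature}, Commun. Math. Phys. \textbf{368} (2019), 723--776.

\bibitem{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. \textbf{254} (2014), 570--621.

\bibitem{Lieb73} E.~H.~Lieb, \emph{The classical limit of quantum spin systems}, Commun. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{Lieb81} E.~H.~Lieb, \emph{Thomas--Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. \textbf{53} (1981), 603--641.

\bibitem{NT} H.~Narnhofer, W.~Thirring, \emph{Asymptotic exactness of finite temperature Thomas--Fermi theory}, Ann. Phys. \textbf{134} (1981), 128--140.

\bibitem{PS} R.~T.~Powers, E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Commun. Math. Phys. \textbf{16} (1970), 1--33.

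\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{ST} T.~Shirai, Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes}, J. Funct. Anal. \textbf{205} (2003), 414--463.

\bibitem{Suto} A.~S\"ut\H{o}, \emph{Correlation inequalities for noninteracting Bose gases}, J. Phys. A \textbf{37} (2004), 615--621.

\bibitem{TI} H.~Tamura, K.~R.~Ito, \emph{A canonical ensemble approach to the fermion/boson random point processes and its applications}, Commun. Math. Phys. \textbf{263} (2006), 353--380.

\end{thebibliography}

\end{document}
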